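\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\rm(\alph*)}}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

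\title{Invariant cones in 3-graded admissible Lie algebras:\\
a short proof of the Non-degeneration Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a 3-graded admissible Lie algebra.
Oeh's Non-degeneration Theorem says that $W_f\cap\g_{\pm1}$ spans $\g_{\pm1}$
for the invariant cones $W_f$ coming from Spindler's construction. We give a
short proof that uses only the definition of admissibility and textbook facts
on derivations. It shows more: for every generating invariant closed convex
cone $W$, the set $W\cap\g_{\pm1}$ spans $\g_{\pm1}$ modulo the center, and it
spans $\g_{\pm1}$ if $\fz(\g)\subset[\g,\g]$.

We also obtain short proofs of Oeh's theorem on solvable Lie algebras and of
his classification of the derivations that induce 3-gradings.
\end{abstract}

\section{Introduction}

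This note concerns the following question. Let $\g$ be an admissible Lie
algebra and let $D$ be an \emph{Euler derivation} of $\g$, that is, a
derivation whose eigenspaces form a 3-grading
$\g=\g_{-1}\oplus\g_0\oplus\g_1$. Given a generating invariant closed convex
cone $W\subset\g$, do the cones
\[
  C_\pm:=(\pm W)\cap\g_{\pm1}
\]
span $\g_{\pm1}$?

The question comes from the theory of standard subspaces in Algebraic Quantum
Field Theory. Neeb described the endomorphism semigroup of a standard subspace
and its Lie wedge in terms of cones of the form $C_\pm$, where $W$ is the
positive cone of a unitary representation \cite{Ne21,Ne22}. Oeh classified the
Lie algebras generated by $C_+$ and $C_-$ for simple $\g$ in \cite{Oeh20}.

If $W$ is invariant under $e^{\R D}$, the answer is positive for a well-known
reason: the $\g_{\pm1}$-component $\lim_{t\to\infty}e^{-t}e^{\pm tD}x$ of any
$x\in W$ lies in $W$. Outer derivations, however, need not preserve $W$ in this
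sense. In \cite{Oeh23}, Oeh answers the question for the cones $W_f$ recalled
in Section~\ref{sec:spindler}, which in general are not $e^{\R D}$-invariant
(Example~\ref{ex}(c)). This Non-degeneration Theorem
\cite[Thm.~3.17]{Oeh23} is the main result of that paper, and we know of no
other proof of it. The argument there constructs a $D$-invariant reductive
complement by means of algebraic groups. It then classifies the Euler
derivations, using the theory of symplectic modules of convex type and of
$(H_1)$- and $(H_2)$-homomorphisms. Finally, it finds interior points of
$C_\pm$ with the help of euclidean Jordan algebras.

Our proof needs none of these steps. It consists of two observations.
\begin{itemize}
\item For $y\in\g_1$, the operator $(\ad y)^2$ maps $W$ into $W\cap\g_1$.
  Hence the span of $W\cap\g_1$ contains $[\g_1,[\g_1,\g_{-1}]]$.
\item Some $h\in[\g_1,\g_{-1}]$ acts like $D$ modulo the maximal nilpotent
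  ideal. Since $2$ is not an eigenvalue of $D$, this element acts bijectively
  on $\g_1$ modulo the center.
\end{itemize}
Thus the only possible obstruction lies in the center. It vanishes for $W_f$,
because $W_f\cup-W_f$ contains the center. It also vanishes for every $W$ if
$\fz(\g)\subset[\g,\g]$. In that case the Lie algebra generated by $C_+$ and
$C_-$ does not depend on $W$, a point left open in the introduction
of~\cite{Oeh23}.

Several ingredients have precedents. Lemma~\ref{lem:adm} is known
(cf.\ \cite[Prop.~VII.2.23]{Ne00}), and our proof of its first part is the
argument given for abelian ideals in \cite[Lem.~2.7]{NO22}. The limit in
Lemma~\ref{lem:cone} is a standard device; it appears in
\cite[Lem.~3.6]{NO22} for $y$ in the maximal nilpotent ideal. The operators
$\frac12(\ad y)^2$ are the quadratic maps of the Jordan pair $(\g_1,\g_{-1})$,
but no Jordan theory is used. The idea of bounding an eigenvalue by finding its
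double in the center is adapted from Oeh's proof of his Classification Theorem
\cite[Thm.~3.14]{Oeh23}.

Section~\ref{sec:adm} proves the two preliminary lemmas that we need, and
Section~\ref{sec:euler} treats the solvable and the general case.
Appendix~\ref{sec:class} gives a short proof of the Classification Theorem; it
is not used elsewhere. All comparisons with \cite{Oeh23} and \cite{NO22}, and
all statement numbers, refer to their arXiv versions.

\subsection*{Notation}

\begin{itemize}
\item Lie algebras and modules are real and finite-dimensional. For subspaces
  $A,B\subset\g$, the span of their brackets is written $[A,B]$.
\item $\fz(\g)\subset\fu\subset\fr$ are the center, the maximal nilpotent
  ideal and the radical of $\g$.
\item A subset of $\g$ is \emph{generating} if it spans $\g$, and
  \emph{invariant} if it is stable under
  $\Inn(\g):=\langle e^{\ad\g}\rangle$.
\item $V_\lambda(A)$ is the $\lambda$-eigenspace of $A\in\End(V)$. For an
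  Euler derivation $D$ we put $\g_j:=\g_j(D)$. We allow $D=0$.
\end{itemize}

\section{Admissible Lie algebras and invariant cones}
\label{sec:adm}

Apart from the basic properties of semisimple Lie algebras, the proof of the
main theorem quotes only two facts, valid for all Lie algebras in
characteristic zero \cite[Ch.~I, \S5.5 and \S6.1]{Bou}:
\begin{enumerate}[label={\rm(F\arabic*)}]
\item Every derivation of $\g$ maps $\fr$ into $\fu$. In particular,
  $[\g,\fr]\subset\fu$.
\item Every derivation of a semisimple Lie algebra is inner.
\end{enumerate}

\subsection{Admissible Lie algebras}

\begin{definition}
A Lie algebra is \emph{admissible} if it has a generating invariant closed
convex subset that contains no affine line.
\end{definition}

\begin{lem}\label{lem:adm}
Let $\g$ be admissible.
\begin{enumerate}
\item If $y\in\g$ and $(\ad y)^2=0$, then $y\in\fz(\g)$.
\item $[\fu,\fu]\subset\fz(\g)$.
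\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $C$ be a subset as in the definition and let $x\in C$. Then
$x+t[y,x]=e^{t\ad y}x\in C$ for all $t\in\R$, which forces $[y,x]=0$. As $C$
spans $\g$, the element $y$ is central.

(b) Put $\fu^1:=\fu$ and $\fu^{k+1}:=[\fu,\fu^k]$, and take the least $k$ with
$\fu^k\subset\fz(\g)$. If $k\ge3$, then
$[\fu^{k-1},\fu^{k-1}]\subset\fu^{2k-2}\subset\fu^{k+1}=\{0\}$. So
$\fu^{k-1}$ is an abelian ideal of $\g$, and its elements satisfy
$(\ad y)^2=0$. By (a) it is central, contrary to the choice of $k$.
\end{proof}

\subsection{Spindler's construction and the cones $W_f$}
\label{sec:spindler}

This subsection is needed only to specialize our result to the cones of
\cite{Oeh23}. Let $\fl$ be a reductive Lie algebra, $V$ an $\fl$-module, $\fz$
a vector space and $\beta\colon V\times V\to\fz$ an $\fl$-invariant alternating
bilinear map. Spindler's Lie algebra $\g=\g(\fl,V,\fz,\beta)$ \cite{Sp88} is
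$V\oplus\fz\oplus\fl$ with the bracket
\[
  [(v,z,x),(v',z',x')]=(x.v'-x'.v,\ \beta(v,v'),\ [x,x']).
\]
Let $f\in\fz^*$ and $\Omega:=f\circ\beta$. One calls $(V,\Omega)$ a
\emph{symplectic $\fl$-module of convex type} if there is $p\in\fl$ with
\begin{equation}\label{eq:convex}
  \Omega(p.v,v)>0\qquad\text{for all }0\ne v\in V.
\end{equation}
To $a=(w,z,x)\in\g$ we attach the polynomial
$P_a(v):=\frac12\Omega(x.v,v)+\Omega(w,v)+f(z)$ on $V$, and we set
\[
  W_f:=\{a\in\g: P_a\ge0\}.
\]
The following properties are known (cf.\ \cite[Sec.~VIII.2]{Ne00}); we include
their verification.

\begin{lem}\label{lem:Wf}
If $(V,f\circ\beta)$ is of convex type, then $W_f$ is a generating invariant
closed convex cone, and $\fz(\g)\subset W_f\cup-W_f$.
\end{lem}

\begin{proof}
Extend $f$ to $\g$ by zero on $V\oplus\fl$. The bracket formula gives
$P_a(v)=f(e^{-\ad v}a)$. The group $L:=\langle e^{\ad\fl}\rangle$ fixes $f$ and
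normalizes the abelian group $e^{\ad V}$, and $\Inn(\g)=L\,e^{\ad V}$. Hence
\[
  W_f=\{a\in\g: f(\gamma a)\ge0\text{ for all }\gamma\in\Inn(\g)\}
\]
is the dual cone $\cO_f^*$ of the coadjoint orbit of $f$. It is therefore an
invariant closed convex cone, and it contains every central $a$ with
$f(a)\ge0$.

If $V=\{0\}$, then $W_f=\{f\ge0\}$ is generating. Otherwise $f\ne0$, and we
take $a=(0,z,p)$ with $f(z)>0$ and $p$ as in \eqref{eq:convex}. Then
$P_a(v)\ge\varepsilon(1+\|v\|^2)$ for some $\varepsilon>0$, so $a$ is an
interior point of $W_f$.
\end{proof}

\section{Euler derivations of admissible Lie algebras}
\label{sec:euler}

Throughout this section, $D$ is an Euler derivation of $\g$. Passing from $D$
to $-D$ exchanges $\g_1$ and $\g_{-1}$, so we prove statements about
$\g_{\pm1}$ only for $\g_1$.

\subsection{Approximation by an inner derivation}

\begin{lem}\label{lem:h}
There is $h\in[\g_1,\g_{-1}]$ with $(D-\ad h)(\g)\subset\fu$.
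\end{lem}

\begin{proof}
By (F1) and (F2), $D$ induces an inner derivation $\ad k$ on the semisimple Lie
algebra $\fs:=\g/\fr$. Its eigenspaces $\fs_j$ are the images of the $\g_j$.
The subspace $\fj:=\fs_{-1}+[\fs_1,\fs_{-1}]+\fs_1$ is an ideal containing
$[k,\fs]$. So the image of $k$ in the semisimple Lie algebra $\fs/\fj$ is
central, hence zero. Thus $k\in\fj\cap\fs_0=[\fs_1,\fs_{-1}]$, and we can lift
$k$ to $h\in[\g_1,\g_{-1}]$.

The derivation $E:=D-\ad h$ maps $\g$ into $\fr$. Since $\g=\fr+[\g,\g]$, it
follows from (F1) that $E(\g)\subset E(\fr)+[\fr,\g]\subset\fu$.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{prop:key}
Let $\g$ be admissible and let $h\in\g_0$ satisfy $(D-\ad h)(\g)\subset\fu$.
Then
\[
  \g_{\pm1}=[h,\g_{\pm1}]+(\fz(\g)\cap\g_{\pm1}).
\]
\end{prop}

\begin{proof}
The claim is that $\ad h$ is surjective on $\g_1/(\fz(\g)\cap\g_1)$. We show
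that it is injective.

Put $E:=D-\ad h$ and let $y\in\g_1$ with $[h,y]\in\fz(\g)$. Then
$Ey\in y+\fz(\g)$, and in particular $y\in\fu$. Let $x\in\g$ and
$c:=[y,[y,x]]$. By Lemma~\ref{lem:adm}(b), both $c$ and $[y,Ex]$ are central.
Therefore
\[
  Dc=Ec=[Ey,[y,x]]+[y,[Ey,x]]+[y,[y,Ex]]=c+c+0.
\]
As $2$ is not an eigenvalue of $D$, we get $c=0$. Thus $(\ad y)^2=0$, and $y$
is central by Lemma~\ref{lem:adm}(a).
\end{proof}

\subsection{The solvable case}

We recover \cite[Thm.~3.9]{Oeh23}, without any hypothesis involving a cone.

\begin{cor}
A solvable admissible Lie algebra with $\fz(\g)\subset[\g,\g]$ has no non-zero
Euler derivation.
\end{cor}

\begin{proof}
By (F1), Proposition~\ref{prop:key} applies with $h=0$, so
$\g_{\pm1}\subset\fz(\g)$. Hence
$\g_{\pm1}=\g_{\pm1}\cap[\g,\g]=[\g_0,\g_{\pm1}]=\{0\}$.
\end{proof}

\subsection{The general case}

\begin{lem}\label{lem:cone}
If $W\subset\g$ is a generating invariant closed convex cone, then
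\[
  [\g_{\pm1},[\g_{\pm1},\g_{\mp1}]]\subset\spann(W\cap\g_{\pm1}).
\]
\end{lem}

\begin{proof}
Let $y\in\g_1$. The grading gives $(\ad y)^3=0$ and
$(\ad y)^2\g\subset\g_1$. For $x\in W$ we thus have
\[
  (\ad y)^2x=\lim_{t\to\infty}2t^{-2}e^{t\ad y}x\in W\cap\g_1.
\]
Since $W$ spans $\g$, it follows that $(\ad y)^2\g\subset\spann(W\cap\g_1)$.
Finally, any $y,y'\in\g_1$ commute, so that
$2\ad y\ad y'=(\ad(y+y'))^2-(\ad y)^2-(\ad y')^2$.
\end{proof}

\begin{thm}[Spanning Theorem]\label{thm:main}
Let $\g$ be admissible, let $D$ be an Euler derivation of $\g$, and let
$W\subset\g$ be a generating invariant closed convex cone. Then
\[
  \g_{\pm1}=\spann(W\cap\g_{\pm1})+(\fz(\g)\cap\g_{\pm1}).
\]
Moreover, $\g_{\pm1}=\spann(W\cap\g_{\pm1})$ in each of the following cases:
\begin{enumerate}
\item $\fz(\g)\subset W\cup-W$.
\item $\fz(\g)\subset[\g,\g]$.
\end{enumerate}
\end{thm}

\begin{proof}
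Put $T:=[\g_1,[\g_1,\g_{-1}]]$ and $Z:=\fz(\g)\cap\g_1$. Lemma~\ref{lem:h} and
Proposition~\ref{prop:key} give $\g_1=T+Z$, and Lemma~\ref{lem:cone} gives
$T\subset\spann(W\cap\g_1)$. This is the first assertion. In case (a), each
element of $Z$ lies in $W\cap\g_1$ up to sign. In case (b),
\[
  Z\subset\g_1\cap[\g,\g]=[\g_0,\g_1]=[\g_0,T]\subset T.\qedhere
\]
\end{proof}

\begin{cor}[Oeh's Non-degeneration Theorem]\label{cor:nondeg}
Suppose that $\g=\g(\fl,V,\fz,\beta)$ is admissible and that $f\in\fz^*$ makes
$(V,f\circ\beta)$ a symplectic $\fl$-module of convex type. Then
$\spann(W_f\cap\g_{\pm1}(D))=\g_{\pm1}(D)$ for every Euler derivation $D$
of~$\g$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:Wf}, Theorem~\ref{thm:main}(a) applies to $W_f$.
\end{proof}

\begin{rem}
No compatibility between $D$ and the decomposition $V\oplus\fz\oplus\fl$ is
required in Corollary~\ref{cor:nondeg}. Condition (a) of the theorem also holds
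for the positive cone of an irreducible unitary representation of a connected
Lie group, since central elements act by scalars. Whenever (a) or (b) holds,
$C_+$ and $C_-$ generate the ideal $\g_{-1}+[\g_1,\g_{-1}]+\g_1$, regardless
of~$W$.
\end{rem}

\begin{example}\label{ex}
(a) Let $\g$ be the Jacobi algebra of polynomials of degree at most $2$ in
$\xi,\eta$ with the Poisson bracket, let $W$ be the cone of non-negative
polynomials, and let $D=1-\eta\partial_\eta$. Then
$\g_1=\spann\{1,\xi,\xi^2\}$ and $\g_{-1}=\R\eta^2$. For $y\in\g_1$ we have
$(\ad y)^2\eta^2=2y'(\xi)^2$. These squares lie in $W$ and span $\g_1$.

(b) Some condition on the center is necessary. For the abelian Lie algebra
$\R^2$ with $D=\diag(1,0)$ and $W=\{(s,t):|s|\le t\}$, we have
$W\cap\g_1=\{0\}$.

(c) In \cite[Ex.~3.19]{Oeh23}, the center is $\R^2$, the derivation acts on it
by $\diag(1,-1)$, and $W_f$ meets it in the half-plane $s+t\ge0$. So $W_f$ is
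not $e^{\R D}$-invariant.
\end{example}

\appendix

\section{The classification of Euler derivations}
\label{sec:class}

The computation in Proposition~\ref{prop:key} also leads to a short proof of
\cite[Thm.~3.14]{Oeh23}. That theorem is phrased in terms of Spindler's
construction, so we now quote three further results.
\begin{enumerate}[label={\rm(F\arabic*)},start=3]
\item Every admissible Lie algebra has the form $\g(\fl,V,\fz,\beta)$, where
  $\fz=\fz(\g)$, $\fu=V\oplus\fz$, each simple ideal of $\fl$ is compact or
  hermitian, and $(V,f\circ\beta)$ is of convex type for some $f\in\fz^*$
  (\cite[Thms.~VII.2.26, VIII.2.7]{Ne00}; see also \cite[Thm.~2.5]{NO22}).
\item Any two Levi complements are conjugate under $\Inn(\g)$ (Malcev), and a
  completely reducible group of automorphisms preserves one of them
  (Mostow \cite{Mo56}).
\item If $h$ is an element of a semisimple Lie algebra and $\ad h$ is
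  diagonalizable over $\R$, then so is the action of $h$ on every module.
\end{enumerate}
We call a decomposition $\g=V\oplus\fz\oplus\fl$ as in (F3) a \emph{Spindler
decomposition}. We write $\fs:=[\fl,\fl]$ and denote by $\rho$ the
representation of $\fl$ on $V$. As in \cite{Oeh23}, a hermitian simple Lie
algebra is \emph{of tube type} if it has a non-zero Euler derivation.

\begin{lem}\label{lem:adapted}
For every Euler derivation $D$ of an admissible Lie algebra, there is a
Spindler decomposition with $D(\fs)\subset\fs$, $D(\fz(\fl))=\{0\}$ and
$D(V)\subset V$.
\end{lem}

\begin{proof}
Automorphisms carry Spindler decompositions to Spindler decompositions. By
(F4), applied to $e^{\R D}$, we may thus assume that $D(\fs)\subset\fs$. Put
$\fa:=\fz(\fl)$ and $V^\fs:=\{v\in V:\fs.v=\{0\}\}$. The centralizer
$\fc=V^\fs\oplus\fz\oplus\fa$ of $\fs$ is $D$-invariant and lies in $\fr$, so
$D(\fc)\subset V^\fs\oplus\fz$ by (F1).

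Take $p$ as in \eqref{eq:convex} and let $a$ be its $\fa$-component. As
$\rho(p)$ is injective, $a$ acts bijectively on $V^\fs$. Since $D$ is
diagonalizable, $\fc=\ker(D|_\fc)\oplus D(\fc)$. Hence there are $b\in\ker D$
and $w\in V^\fs$ with $b\in a+w+\fz$. Choose $v\in V^\fs$ with $[v,a]=w$. Then
$e^{\ad v}$ fixes $\fs$ pointwise and maps $a$ into $b+\fz$. After applying
$e^{\ad v}$ to the decomposition, we may assume that $a\in b+\fz$.

Now $\fz\oplus\fa$ is the centralizer of $b$ in $\fc$. It is therefore
$D$-invariant, and $D$ maps it into $(\fz\oplus\fa)\cap\fu=\fz$. Replace $\fa$
by a $D$-invariant complement of $\fz$ in $\fz\oplus\fa$. This leaves
$\ad\fl$ unchanged and achieves $D(\fa)=\{0\}$. Finally, $V=[\fl,\fu]$ is
$D$-invariant.
\end{proof}

\begin{thm}[Oeh's Classification Theorem]
Let $\g$ be admissible with $\fz(\g)\subset[\g,\g]$. A derivation $D$ of $\g$
is an Euler derivation if and only if, for some Spindler decomposition,
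\begin{enumerate}[label={\rm(\arabic*)}]
\item $D(\fz(\fl))=\{0\}$;
\item $D|_\fs=\ad h$ is an Euler derivation of $\fs$, where $h\in\fs$;
\item $D|_V=D_V+\rho(h)$ with $D_V\in\End_\fl(V)$ diagonalizable, its
  eigenspaces $V^\mu:=V_\mu(D_V)$ vanish for $\mu\notin\{0,\pm\frac12\}$, and
  \[
    V^0=\ker\rho(h),\qquad
    V_D:=V^{-1/2}\oplus V^{1/2}=V_{-1/2}(\rho(h))\oplus V_{1/2}(\rho(h)).
  \]
\end{enumerate}
Conditions {\rm(1)--(3)} have the following consequences.
\begin{enumerate}
\item The hermitian simple ideals of $\fl$ acting non-trivially on $V_D$ are of
  tube type. If $(V,f\circ\beta)$ is of convex type for $\fl$, then
  $(V_D,f\circ\beta)$ is of convex type for the sum of these ideals.
\item $\fz=[V^{1/2},V^{1/2}]\oplus[V^{-1/2},V^{-1/2}]\oplus
  \big([V^0,V^0]+[V^{-1/2},V^{1/2}]\big)$.
\item $D\beta(v,w)=\beta(D_Vv,w)+\beta(v,D_Vw)$ for all $v,w\in V$.
\end{enumerate}
\end{thm}

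\begin{proof}
Let $D$ be an Euler derivation. Lemma~\ref{lem:adapted} and (F2) give (1), (2)
and $D(V)\subset V$. The derivation $E:=D-\ad h$ annihilates $\fl$, so
$D_V:=E|_V$ commutes with $\rho(\fl)$. By (F5), the commuting operators $D|_V$
and $\rho(h)$ are simultaneously diagonalizable. Let $v\ne0$ satisfy
$D_Vv=\mu v$ and $\rho(h)v=\nu v$, so that $\mu+\nu$ is an integer. By
\eqref{eq:convex}, there are $k\in\{0,\pm1\}$ and $x\in\fl_k(\ad h)$ with
$c:=[[x,v],v]\ne0$. As $c$ is central,
\[
  0=[h,c]=(k+2\nu)c\qquad\text{and}\qquad Dc=Ec=2\mu c.
\]
Hence $\mu,\nu\in\{0,\pm\frac12\}$. Their sum being an integer, $\mu=0$ is
equivalent to $\nu=0$. This proves (3).

Now assume (1)--(3). The derivation $D-\ad h$ equals $D_V$ on $V$ and $D$ on
$\fz$, which gives (c). Since $\rho(h)$ vanishes on $V^0$ and is bijective on
$V_D$, the invariance of $\beta$ yields $[V^0,V_D]=\{0\}$. Also $\fz=[V,V]$,
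because $\fz\subset[\g,\g]$. So $\fz$ is the sum of the three terms in (b). By
(c), $D$ acts on them by $1$, $-1$ and $0$, which proves (b). By (1)--(3), $D$
is also diagonalizable on $\fl$ and on $V$ with eigenvalues in $\{0,\pm1\}$.
Thus it is an Euler derivation.

For (a), take $\Omega=f\circ\beta$ and $p$ as in \eqref{eq:convex}. Write
$p=p_{-1}+p_0+p_1$ with $[h,p_k]=kp_k$, and put $q:=p_{-1}+p_1$. The spaces
$V_\pm:=V_{\pm1/2}(\rho(h))$ are $\Omega$-isotropic and $p_0$-invariant, while
$p_{\pm1}$ annihilates $V_\pm$ and maps $V_\mp$ into $V_\pm$. For
$0\ne v=v_++v_-\in V_D$ with $v_\pm\in V_\pm$, it follows that
\[
  \Omega(q.v,v)=\Omega(p.v_+,v_+)+\Omega(p.v_-,v_-)>0.
\]
The element $q$ lies in the sum of those simple ideals of $\fs$ in which $h$
has a non-zero component, and these are hermitian of tube type. Any other
simple ideal commutes with $q$, so it acts on $V_D$ by operators that are
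skew-symmetric for the scalar product $\Omega(q.\,\cdot\,,\cdot)$. If it is
non-compact, it therefore acts trivially on $V_D$. This proves the first claim
of (a). The second follows by deleting from $q$ its components in the ideals
that act trivially on $V_D$.
\end{proof}

\end{document}
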